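\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
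\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Friction Thresholds in the Eyring--Kramers Law for\\
Third- and Higher-Order Langevin Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhu proved an Eyring--Kramers law for the third-order Langevin
diffusion at fixed friction. We allow every order $n\ge3$ and let the friction
$\gamma$ depend on the temperature $\eps$, subject only to
$\log\gamma=o(1/\eps)$. In every dimension, the law holds and the transition
time is asymptotically exponential as soon as $\gamma\gg\eps^{1/(2n-3)}$. No
growth condition on the derivatives of the potential is needed. For $n=3$ the
threshold $\eps^{1/3}$ is sharp, and in dimension one we obtain the prefactor on
both sides of it. For $n\ge4$ the one-dimensional threshold stops depending on
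the order and equals $\eps^{1/4}$. The crossover is then not of
Mel'nikov--Meshkov type: the rate is multiplied by
$\erf(I_*\gamma^2/\sqrt{8\eps})$, with an explicit constant $I_*$. The proof
combines a resolvent equation, a reverse Poincar\'e inequality, a Hardy
inequality, and an analysis of returns to the saddle.
\end{abstract}

\tableofcontents

\section{Introduction}

Langevin diffusions are used to sample the Gibbs law proportional to
$e^{-U/\eps}$ and to minimize a non-convex potential $U:\R^d\to\R$. At low
temperature their speed is limited by transitions between wells. Suppose that
two minima $m,s$ are separated by a saddle $\sigma$, let $H_m,H_\sigma$ be the
Hessians at $m,\sigma$, and let $-\omega^2$ be the negative eigenvalue of
$H_\sigma$. An Eyring--Kramers law says that the mean transition time is
asymptotic to
\begin{equation}\label{eq:EK}
\cT_\eps=\frac{2\pi}{\mu}\sqrt{\frac{-\det H_\sigma}{\det H_m}}\,
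\exp\!\left(\frac{U(\sigma)-U(m)}{\eps}\right),
\end{equation}
where $\mu$ is the unstable rate of the drift at the saddle. For the
\emph{overdamped} diffusion this was proved in \cite{BEGK}, with
$\mu=\omega^2$. For the \emph{underdamped} diffusion with friction $\gamma$ it
is due to Lee, Ramil, and Seo \cite{LRS}, with $\mu(\mu+\gamma)=\omega^2$.

We study the \emph{Langevin diffusion of order $n\ge3$} \cite{Mou,Dang}. With
$k=n-2$, its state is $Z=(\theta,v_0,\dots,v_k)\in\R^{nd}$ and
\begin{equation}\label{eq:sde}
\begin{cases}
d\theta=v_0\,dt,\\
dv_0=(-\nabla U(\theta)+\gamma v_1)\,dt,\\
dv_j=\gamma(v_{j+1}-v_{j-1})\,dt,\qquad 1\le j<k,\\
dv_k=-\gamma(v_{k-1}+v_k)\,dt+\sqrt{2\gamma\eps}\,dB_t.
\end{cases}
\end{equation}
The closest earlier result is the main theorem of Wang and Zhu \cite{WZ}.
Building on \cite{HLWZ}, they proved \eqref{eq:EK} for $n=3$ and fixed $\gamma$,
under several growth conditions on $U$. Sharp asymptotics of small eigenvalues
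of hypoelliptic operators are given in \cite{HHS,BLM,Delande}. More recently,
Nectoux \cite{Nectoux} treated elliptic diffusions without a Gibbs measure, and
Kim and Seo \cite{KS} obtained a $\Gamma$-expansion for the third-order model,
conditionally on its metastable hierarchy. None of these works gives the
transition time of \eqref{eq:sde} when $\gamma$ varies with $\eps$.

The question arises as soon as one tries to tune $\gamma$. The rate $\mu$
approaches its supremum $\omega$ as $\gamma\downarrow0$, so \eqref{eq:EK}
recommends vanishing friction. But at $\gamma=0$ there is no noise and no
transition. We determine how small $\gamma$ may be.

For underdamped motion this is the turnover problem of Kramers \cite{Kramers},
who predicted a breakdown at $\gamma\asymp\eps$. Mel'nikov and Meshkov \cite{MM}
derived a crossover formula by formal arguments. Pollak, Grabert, and H\"anggi
\cite{PGH} extended it, also formally, to friction with memory, for which $\mu$
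is the Grote--Hynes rate \cite{GH}. In these theories successive oscillations
in a well exchange independent amounts of energy with the bath. Our results
show that this picture is correct for \eqref{eq:sde} when $n=3$ and incorrect
when $n\ge4$.

\subsubsection*{Reduction strategy}
We work with the Laplace transform of the time spent near $m$ before the
transition. It solves a resolvent equation, in the spirit of \cite{LMS}. As in
\cite{LRS,WZ}, a test function converts the equation into a flux through the
saddle. A priori estimates show that the solution is constant in each well, so
only the flux has to be computed.

\subsubsection*{Contributions}
\begin{itemize}
\item For all $n\ge3$ and $d\ge1$, we prove \eqref{eq:EK} and an exponential
limit law when $\gamma\gg\eps^{1/(2n-3)}$ (Theorem~\ref{thm:main}). The case of
$n=3$ and fixed $\gamma$ contains the theorem of \cite{WZ}, under weaker
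hypotheses.
\item For $n=3$, the threshold $\eps^{1/3}$ is optimal in every dimension. For
$d=1$ we find the prefactor at every subexponential friction
(Theorem~\ref{thm:three}).
\item For $n\ge4$ and $d=1$, the exact threshold is $\eps^{1/4}$ and the
crossover is an error function (Theorem~\ref{thm:four}). The same threshold
suffices for $d\ge2$ under a cone condition on the wells.
\end{itemize}

\subsubsection*{Technical novelty relative to fixed friction}
The fixed-friction proof in \cite{WZ} allows polynomial losses in its committor
estimates, and such losses would hide the threshold. We use a Bismut formula
\cite{Bismut}, obtained from an explicit control as in \cite{GW}, to compare the
degenerate Dirichlet form with the full gradient without loss in $\gamma$. A
Hardy inequality then gives the threshold. For $n\ge4$ the bath remembers
earlier oscillations, and we compute the flux through a moving separatrix. This
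mechanism is related to the adiabatic capture of Neishtadt \cite{Nei} and
Henrard \cite{Hen}. Two further devices appear in earlier work: the slow
variable \eqref{eq:slow} is used in \cite{WZ} for $n=3$, and a Liouville theorem
at the saddle is used in \cite{Nectoux}.

\subsubsection*{Organization}
Section~\ref{sec:setting} states the results and reduces them to a flux
asymptotic, which is proved in Section~\ref{sec:flux}. Section~\ref{sec:well}
proves the well estimates and the theorems, and Section~\ref{sec:conclusion}
lists what remains open. The appendices contain the short-time, energy, and
occupation estimates; they do not depend on Sections~\ref{sec:flux}
and~\ref{sec:well}.

\section{Setting, Main Results, and Resolvent Framework}\label{sec:setting}

\subsection{Assumptions}

We normalize $U(\sigma)=0$ and put $H(\theta,v)=U(\theta)+|v|^2/2$. The lifted
critical points are $x_m=(m,0)$, $x_s=(s,0)$, and $z_\sigma=(\sigma,0)$. A
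positive quantity is \emph{subexponential} if its logarithm is $o(1/\eps)$. The
following assumptions are in force throughout.

\begin{assumption}[Double well]\label{ass:well}
The function $U\in C^\infty(\R^d)$ has exactly two local minima $m,s$. They lie
in different components $\Omega_m,\Omega_s$ of $\{U<0\}$. The critical points in
$\{U\le0\}$ are $m,s,\sigma$, and they are non-degenerate. The point $\sigma$
has index one and belongs to $\partial\Omega_m\cap\partial\Omega_s$.
\end{assumption}

\begin{assumption}[Confinement]\label{ass:conf}
The sublevel sets of $U$ are compact, and $e^{-U/\eps_0}$ is integrable for some
$\eps_0>0$.
\end{assumption}

Let $W_i$ be the component of $\{H<0\}$ containing $x_i$.

\begin{assumption}[Friction and target]\label{ass:fr}
The friction $\gamma=\gamma_\eps$ is subexponential. The target $S_\eps$ is
open, lies in a fixed compact subset of $W_s$, and contains a ball of
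subexponential radius centered at $x_s$.
\end{assumption}

\begin{remark}
The hypotheses of \cite{WZ} imply these, with $S_\eps=B(x_s,\eps)$. The model
there has a further parameter $L$. Rescaling time and $v$ by $\sqrt L$ turns it
into \eqref{eq:sde} with friction $\gamma\sqrt L$, so nothing is lost by taking
$L=1$.
\end{remark}

\subsection{Notation and Conventions}

Write $q=\theta-\sigma$ in an orthonormal eigenbasis of $H_\sigma$ whose first
vector $e_\sigma$ has eigenvalue $-\omega^2$ and points into $\Omega_s$. Set
$\varsigma_m=-1$, $\varsigma_s=1$, $l=\log(1/\eps)$, and
$\gamma_+=\max\{1,\gamma\}$. The standard Gaussian law is $\cN$, with
distribution function $\Phi$. Limits are taken as $\eps\downarrow0$, and
constants do not depend on $\eps$ or $\gamma$.

Let $N$ be the tridiagonal matrix, with indices $0,\dots,k$, whose non-zero
entries are $N_{j,j+1}=1$, $N_{j+1,j}=-1$, and $N_{kk}=-1$. The drift of $v$ is
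$\gamma Nv-e_0\nabla U$. The generator is $\cL=\cA+\cS$, where
$\cS=\gamma(\eps\Delta_{v_k}-v_k\cdot\nabla_{v_k})$ and $\cA$ is a
divergence-free vector field with $\cA H=0$. We scale the Gibbs measure as
\[
\pi_\eps(dz)=(2\pi\eps)^{-nd/2}|\det H_\sigma|^{1/2}e^{-H(z)/\eps}\,dz,
\]
and put $\cD(f,f')=\gamma\eps\int\nabla_{v_k}f\cdot\nabla_{v_k}f'\,d\pi_\eps$
and $\cD(f)=\cD(f,f)$.

Since $\cL H\le\gamma d\eps$, the process does not explode. The measure
$\pi_\eps$ is invariant, with adjoint generator $\cL^*=-\cA+\cS$. The
time-reversed process is conjugate to the original one by the flip
$\Theta:v_j\mapsto(-1)^{j+1}v_j$. These standard facts follow by integration by
parts when $U$ is quadratic at infinity, and in general by localization. The
columns of $N$ sum to $(-1,0,\dots,0)$, so
\begin{equation}\label{eq:slow}
y=\theta+\gamma^{-1}\sum_jv_j\quad\text{satisfies}\quad
dy=-\gamma^{-1}\nabla U(\theta)\,dt+\sqrt{2\eps/\gamma}\,dB_t.
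\end{equation}

\subsection{Main Results}

Let $\tau$ be the hitting time of $S_\eps$. Let $\mu$ be the unique positive
eigenvalue of
\[
\mathsf A=\begin{pmatrix}0&e_0^\top\\ \omega^2e_0&\gamma N\end{pmatrix}
\]
(see Lemma~\ref{lem:linear}), and define $\cT_\eps$ by \eqref{eq:EK}. For $n=3$,
$\mu$ solves the cubic equation of \cite{WZ},
$\mu^3+\gamma\mu^2+(\gamma^2-\omega^2)\mu-\gamma\omega^2=0$.

\begin{definition}
The \emph{transition law holds with coefficient $\kappa_\eps$} if
\[
\E_{x_m}[\tau]=[1+o(1)]\,\cT_\eps/\kappa_\eps
\]
and, under $\Pbb_{x_m}$, the ratio $\tau/\E_{x_m}[\tau]$ converges in
distribution to a standard exponential variable.
\end{definition}

\begin{theorem}[Eyring--Kramers law at variable friction]\label{thm:main}
Let $n\ge3$ and $d\ge1$. If $\gamma^{2n-3}/\eps\to\infty$, the transition law
holds with coefficient $1$.
\end{theorem}

For $d=1$, let $q_i(t)$ be the homoclinic solution of $\ddot q=-U'(\sigma+q)$
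that runs through $\Omega_i$, and define
\[
I_i=\int_\R|q_i|\,dt,\qquad I_*=\min\{I_m,I_s\},\qquad J_i=\int_\R q_i^2\,dt.
\]
The Mel'nikov--Meshkov function is
\[
\Upsilon(\delta)=\exp\!\left(\frac1{2\pi}\int_\R
\frac{\log\left(1-e^{-\delta(\xi^2+1/4)}\right)}{\xi^2+1/4}\,d\xi\right).
\]
By dominated convergence, $\Upsilon(\delta)\to1$ as $\delta\to\infty$. Since
$\int_\R(\xi^2+1/4)^{-1}\log(\xi^2+1/4)\,d\xi=0$, it also gives
$\Upsilon(\delta)\sim\delta$ as $\delta\to0$.

\begin{theorem}[Order three]\label{thm:three}
Let $n=3$, $d=1$, and $\delta_\eps=\gamma^3/\eps$. The transition law holds with
coefficient
\begin{equation}\label{eq:MM}
\kappa_\eps=\frac{\Upsilon(\delta_\eps J_m)\,\Upsilon(\delta_\eps J_s)}
{\Upsilon(\delta_\eps(J_m+J_s))}.
\end{equation}
\end{theorem}

Call the wells \emph{pointed} if there are unit vectors $\nu_m,\nu_s$ and $c>0$
such that $\nu_i\cdot q\ge c|q|$ on $\Omega_i$. This is automatic for $d=1$,
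with $\nu_i=\varsigma_i$.

\begin{theorem}[Order at least four]\label{thm:four}
Let $n\ge4$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the wells are pointed and $\gamma^4/\eps\to\infty$, the transition law
holds with coefficient $1$.
\item If $d=1$ and $\gamma\ge\sqrt\eps\log^2(1/\eps)$, it holds with coefficient
\begin{equation}\label{eq:erf}
\kappa_\eps=\erf\!\left(\frac{I_*\gamma^2}{\sqrt{8\eps}}\right).
\end{equation}
\item If $d=1$ and $\gamma^4/\eps$ is bounded, then
$\E_{x_m}[\tau]\ge c\,\cT_\eps\sqrt\eps/\gamma^2$ for some $c>0$ and all small
$\eps$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Sharp thresholds]\label{cor:sharp}
For $d=1$, one has $\E_{x_m}[\tau]\sim\cT_\eps$ if and only if
\[
\gamma/\eps^{1/3}\to\infty\quad(n=3),\qquad\qquad
\gamma/\eps^{1/4}\to\infty\quad(n\ge4).
\]
The same equivalence holds in every dimension for the potentials
$U_1(\theta_1)+\frac12\sum_{j\ge2}\theta_j^2$, where $U_1$ is a one-dimensional
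double well.
\end{corollary}

\begin{remark}[The quartic well]
For $U=(\theta^2-1)^2/4$, up to a constant, $|q_i(t)|=\sqrt2/\cosh t$. Hence
\[
\kappa_\eps=\frac{\Upsilon(4\gamma^3/\eps)^2}{\Upsilon(8\gamma^3/\eps)}\quad(n=3),
\qquad
\kappa_\eps=\erf\!\left(\frac{\pi\gamma^2}{2\sqrt\eps}\right)\quad(n\ge4).
\]
It is observed in \cite{WZ} that the third-order prefactor is smaller than the
underdamped one for every fixed $\gamma$. This comparison is not uniform. For
$\gamma\ll\eps^{1/3}$, the third-order mean time exceeds the underdamped
Eyring--Kramers expression by the diverging factor $[1+o(1)]\,\eps/(2\gamma^3)$.
\end{remark}

\subsection{Resolvent Framework}

Near $\sigma$, the well $\Omega_i$ lies in a cone $\{\varsigma_iq_1\ge c|q|\}$.
The closures of the two wells meet only at $\sigma$, because a sublevel set is
locally connected at a regular point. We can therefore fix small $b_0,\eta_0>0$
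with the following properties. The disc $\{q_1=0,\ |q|<b_0\}$ cuts
$\{U<3\eta_0\}$ into an $m$-side and an $s$-side. The only critical points in
$\{U\le3\eta_0\}$ are $m,s,\sigma$. Finally, $S_\eps\subset\{H<-3\eta_0\}$.

Let $\psi$ be smooth and non-increasing, with $\psi=1$ on $(-\infty,-1]$ and
$\psi=0$ on $[1,\infty)$. Define $\Psi(\theta)=\psi(q_1/\sqrt\eps)$ for
$|q|<b_0$. Elsewhere in $\{U<3\eta_0\}$, let $\Psi=1$ on the $m$-side and
$\Psi=0$ on the $s$-side. Let $G$ be a smooth function of $H$, with values in
$[0,1]$, equal to $1$ on $\{H\le\eta_0\}$ and to $0$ on $\{H\ge2\eta_0\}$. Terms
containing derivatives of $G$ will always be exponentially small in $1/\eps$.
They are negligible by Assumption~\ref{ass:fr}.

Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ near $x_m$ and
supported in a small closed ball in $W_m$ centered at $x_m$. Given $\alpha>0$
and a subexponential $\kappa_\eps\in(0,1]$, set
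$\lambda=\alpha\kappa_\eps/\cT_\eps$ and
\begin{equation}\label{eq:h}
\tau_\chi=\int_0^\tau\chi(Z_t)\,dt,\qquad
h(z)=1-\E_z\left[e^{-\lambda\tau_\chi}\right],\qquad
\cI=\lambda\int\chi\,d\pi_\eps.
\end{equation}
Laplace's method gives $\cI\sim\alpha\mu\kappa_\eps/(2\pi)$. We have $0\le h\le1$
and $h=0$ on $S_\eps$. By the strong Markov property,
\begin{equation}\label{eq:mart}
|h(z)-\E_zh(Z_{t\wedge\tau})|\le\lambda\,\E_zt
\end{equation}
for every bounded stopping time $t$. Off $\overline{S_\eps}$, the function $h$
is smooth and $-\cL h=\lambda\chi(1-h)$; see Lemma~\ref{lem:energy}. Thus every
$f\in C_c^\infty$ that vanishes near $\overline{S_\eps}$ satisfies
\begin{equation}\label{eq:test}
\int h\,(\cA f-\cS f)\,d\pi_\eps=\lambda\int\chi(1-h)f\,d\pi_\eps.
\end{equation}
When $f=1$ on $\supp\chi$, we call this quantity the \emph{flux} $\cF$.

\begin{proposition}[Well estimates]\label{prop:well}
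One has $\cD(h)\le\cI$. There are a function $g$ and numbers
$c_{m,\eps},c_{s,\eps}\in[0,1]$ such that, with
$\bar g=c_{m,\eps}\Psi+c_{s,\eps}(1-\Psi)$,
\begin{equation}\label{eq:hardy}
\int_{\{H\le\eta_0\}}\left[\left(1+\frac{|\nabla H|^2}{\eps}\right)(g-\bar g)^2
+(h-g)^2\right]d\pi_\eps\le C\left(1+\frac{\kappa_\eps}{\gamma^{2n-3}}\right).
\end{equation}
Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h-g\to0$ uniformly on $\{|H|\le\eta_0\}$;
\item $c_{s,\eps}\to0$, and $h-c_{m,\eps}\to0$ uniformly on $\supp\chi$;
\item if $\eps\le\gamma\le1$, then $h-c_{i,\eps}\to0$ uniformly on
$W_i\cap\{H\le-\eps l^{3/2}\}$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Time spent away from the minimum]\label{prop:away}
There is $\eta>0$ such that $\E_{x_m}[\tau-\tau_\chi]\le e^{-\eta/\eps}\cT_\eps$
for small $\eps$.
\end{proposition}

These are proved in Section~\ref{sec:well} and Appendix~\ref{app:occ}. From now
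on we pass to subsequences freely. We assume that $c_{m,\eps}\to c_m$ and write
$c_s=0$. By (ii),
\begin{equation}\label{eq:flux1}
\cF=[\alpha(1-c_m)+o(1)]\,\frac{\mu\kappa_\eps}{2\pi}.
\end{equation}
The theorems will follow once we show, for the claimed $\kappa_\eps$, that
\begin{equation}\label{eq:goal}
\cF=[c_m+o(1)]\,\frac{\mu\kappa_\eps}{2\pi}.
\end{equation}

\section{Saddle Flux Asymptotics}\label{sec:flux}

\subsection{Linear Saddle Reduction}

\begin{lemma}[Unstable rate]\label{lem:linear}
The matrix $\mathsf A$ has exactly one eigenvalue $\mu$ with non-negative real
part, and it is simple and positive. The matrix $N$ and the other blocks of the
linearization at $z_\sigma$ are Hurwitz. One has $\mu\le\omega$, $\mu\to\omega$
as $\gamma\to0$, and $\gamma\mu\to\omega^2$ as $\gamma\to\infty$. The right and
left eigenvectors $u=(u_\theta,u_v)$ and $\ell=(\ell_\theta,\ell_v)$ can be
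normalized by $u_\theta=\ell_0=1$, and then
\begin{equation}\label{eq:eig}
\ell_\theta=\frac{\omega^2}{\mu},\qquad
\varkappa^2:=\frac{\gamma\ell_k^2}{\mu}>0,\qquad
\varkappa^2+|\ell_v|^2=\frac{\omega^2}{\mu^2},\qquad \ell\cdot u>0.
\end{equation}
\end{lemma}

\begin{proof}
Along the flow of $\mathsf A$, the form $(|v|^2-\omega^2q_1^2)/2$ has derivative
$-\gamma v_k^2$. Only the zero solution has $v_k\equiv0$. So there is no
imaginary eigenvalue, and the form is negative definite on the unstable subspace
and positive definite on the stable one. As the form has index one, the unstable
subspace is a line. The same argument with a positive definite form gives the
Hurwitz claims.

Since $N$ is Hurwitz, $u_\theta\ne0$ and $\ell_0\ne0$. The form is negative at
$u$, so $\mu=u_0\le|u_v|<\omega$. The limit $\gamma\to0$ follows from continuity
of eigenvalues. For $\gamma\to\infty$, use
$\mu=\omega^2e_0^\top(\mu-\gamma N)^{-1}e_0$ and $e_0^\top N^{-1}e_0=-1$.

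The first column of $\mathsf A$ gives $\ell_\theta$. If $\ell_k=0$, the
tridiagonal structure forces $\ell=0$, so $\varkappa^2>0$. With
$\mathsf H=\operatorname{diag}(-\omega^2,1,\dots,1)$, one has
$\mathsf A\mathsf H^{-1}+\mathsf H^{-1}\mathsf A^\top=-2\gamma e_ke_k^\top$.
Evaluating this form at $\ell$ gives the third identity. Finally,
$\ell\cdot u\ge\omega^2/\mu-|\ell_v||u_v|>0$.
\end{proof}

Near the saddle we use the variable $Y=(Q,V)=(z-z_\sigma)/\sqrt\eps$. Let
$\mathsf A_0$ be the full linearized drift at $\gamma=0$, and put
$a(Y)=(Q_1+V_{0,1}/\omega)/2$. The $Q$-component of
$e^{-\omega t}e^{t\mathsf A_0}Y$ tends to $a(Y)e_\sigma$ as $t\to\infty$.

\begin{lemma}[Leaving the saddle]\label{lem:leave}
Suppose that $t_\eps\to\infty$, $\gamma t_\eps\to0$, and
$\sqrt\eps\,e^{\omega t_\eps}\to0$. Then $Y_t=(Z_t-z_\sigma)/\sqrt\eps$ satisfies
\[
\sup_{t\le t_\eps}e^{-\omega t}\left|Y_t-e^{t\mathsf A_0}Y_0\right|\to0
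\]
in probability, uniformly for bounded $Y_0$.
\end{lemma}

\begin{proof}
Let $\zeta_t=e^{-\omega t}|Y_t|$. We have $\|e^{t\mathsf A_0}\|\le Ce^{\omega t}$,
and $e^{t\mathsf A_0}$ is the identity on $v_k$. While $Z$ is near $z_\sigma$,
Duhamel's formula bounds the expression under the supremum by
\[
C\int_0^t\left(\gamma\zeta_r+\sqrt\eps\,e^{\omega r}\zeta_r^2\right)dr
+\sqrt{2\gamma}\,e^{-\omega t}|B_t|.
\]
This tends to zero uniformly up to the time at which $\zeta$ exceeds a large
constant. Hence that time exceeds $t_\eps$ with probability tending to one.
\end{proof}

\subsection{Gaussian Saddle Current}

Let $h_\infty$ be a weak-$*$ limit of $h$ in the variable $Y$. Let $\pi_0$ be the
local limit of $\pi_\eps$. Under $\pi_0$, the variable $V$ is standard Gaussian
and $Q_1$ has density $\omega(2\pi)^{-1/2}e^{\omega^2Q_1^2/2}$. On the support of
$G\nabla\Psi$ we have $H\ge c|z-z_\sigma|^2-C\eps$. If $\gamma$ is bounded, taking
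$f=\Psi G$ in \eqref{eq:test} therefore gives
\begin{equation}\label{eq:current}
\cF=\int h\,G\,v_0\cdot\nabla\Psi\,d\pi_\eps+o(1)
\longrightarrow\int h_\infty V_{0,1}\,\psi'(Q_1)\,d\pi_0.
\end{equation}
In particular, a Gaussian integration in $V_{0,1}$ shows that
\begin{equation}\label{eq:tst}
h_\infty=c_m\one_{\{a<0\}}\quad\Longrightarrow\quad\cF\to c_m\,\omega/(2\pi).
\end{equation}

\begin{proposition}\label{prop:above}
If $\delta_\eps:=\gamma^{2n-3}/\eps\to\infty$, then \eqref{eq:goal} holds with
$\kappa_\eps=1$.
\end{proposition}

\begin{proof}
We distinguish three cases.

\emph{Case 1: $\gamma$ has a limit in $(0,\infty)$.} The function $h_\infty$ is a
bounded harmonic function of the linearized diffusion $Y_t$, smooth by
H\"ormander's theorem \cite{Hor}. By \eqref{eq:hardy},
$h_\infty-c_m\psi(Q_1)\in L^2(\pi_0)$.

Start $Y_t$ from a law bounded by $C\pi_0$. This bound persists, since $\pi_0$
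is invariant. Let $\Lambda=\ell_\theta Q_1+\sum_j\ell_jV_{j,1}$. Then
$e^{-\mu t}\Lambda(Y_t)$ converges to $\Lambda(Y_0)$ plus an independent centered
Gaussian of variance $\varkappa^2$. By Lemma~\ref{lem:linear}, $Q_1(t)$ tends to
infinity with the sign of this limit. Hence $h_\infty(Y_t)-c_m\psi(Q_1(t))\to0$
in $L^2$. Since $h_\infty(Y_t)$ is a martingale and the initial law is
arbitrary,
\[
h_\infty=c_m\Phi(-\Lambda/\varkappa).
\]
Gaussian integration by parts and \eqref{eq:eig} give
\[
\int-V_{0,1}\,\Phi(-\Lambda/\varkappa)\,\cN(dV)
=\frac{\mu}{\omega\sqrt{2\pi}}\,e^{-\omega^2Q_1^2/2}.
\]
Thus \eqref{eq:current} equals $c_m\mu/(2\pi)$.

\emph{Case 2: $\gamma\to\infty$.} Divide $\cL h=0$ by $\gamma$ and pass to the
limit. Then $h_\infty$ is harmonic in $V$ for an ergodic Ornstein--Uhlenbeck
process, so it depends only on $Q$. Let $y^*=y\circ\Theta$. By \eqref{eq:slow},
\[
\gamma\cL^*[\varphi(y^*)]=\eps\Delta\varphi(y^*)-\nabla U(\theta)\cdot\nabla\varphi(y^*).
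\]
Use in \eqref{eq:test} the product of $G$ with a compactly supported function of
$(y^*-\sigma)/\sqrt\eps$. In the limit,
$\Delta h_\infty-H_\sigma Q\cdot\nabla h_\infty=0$. The martingale argument of
Case~1, applied to this generator, gives $h_\infty=c_m\Phi(-\omega Q_1)$.

Now take $f=\Psi(y^*)G$. For large $\gamma$, the bound
$H\ge c|z-z_\sigma|^2-C\eps$ still holds on the support of $G\nabla\Psi(y^*)$.
Therefore
\[
\gamma\cF\to\int\partial_1h_\infty\,\psi'(Q_1)\,d\pi_0=c_m\,\frac{\omega^2}{2\pi},
\]
and we conclude because $\gamma\mu\to\omega^2$.

\emph{Case 3: $\gamma\to0$.} Put
$r=\min\{\delta_\eps^{-1/4},\sqrt\eps\,\gamma^{1-n}\}$ and define $t_\eps$ by
$\sqrt\eps\,e^{\omega t_\eps}=r$. Then Lemma~\ref{lem:leave} applies, and
$r^2\delta_\eps\to\infty$. Let $\mathsf B$ be a compact set of values of $Y$ on
which $\varsigma_ia>0$. Starting from $\mathsf B$, with probability tending to
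one the process avoids $S_\eps$ and lies at time $t_\eps$ in
\[
\mathsf O=\{\varsigma_iq_1\ge r/C,\ |z-z_\sigma|\le Cr\}.
\]
On $\mathsf O$ we have $\bar g=c_{i,\eps}$ and $|\nabla H|\ge cr$. Use
\eqref{eq:mart}, Jensen's inequality, the invariance of $\pi_\eps$, and
Proposition~\ref{prop:well}(i). Together with \eqref{eq:hardy}, they give
\[
\int_{\{Y\in\mathsf B\}}(h-c_{i,\eps})^2\,d\pi_\eps
\le\int_{\mathsf O}(g-\bar g)^2\,d\pi_\eps+o(1)
\le\frac{C}{r^2\delta_\eps}+o(1)\to0.
\]
So \eqref{eq:tst} applies, and $\mu\to\omega$.
\end{proof}

\subsection{The Third-Order Turnover}

\begin{proposition}\label{prop:three}
Let $n=3$, $d=1$, and $\delta_\eps=\gamma^3/\eps\to\delta\in[0,\infty)$. Then
\eqref{eq:goal} holds with $\kappa_\eps$ given by \eqref{eq:MM}.
\end{proposition}

\begin{proof}
Here $\mu\to\omega$ and $\kappa_\eps\asymp\delta_\eps$. Define
\begin{equation}\label{eq:frozen}
\rho=v_1+\gamma q,\qquad U_\rho(q)=U(\sigma+q)-\gamma\rho q+\frac{\gamma^2q^2}2,
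\qquad E=\frac{v_0^2}2+U_\rho(q).
\end{equation}
Then $H=E+\rho^2/2$ and $\cA E=\cA\rho=0$. Put $e=E/\eps$ and
$\varrho=\rho/\sqrt\eps$.

\emph{Step 1: the limit equation on the loops.} Extend the time parameter $t$ of
the loop $(q_i,\dot q_i)$ to a smooth function of $(q,v_0)$ near the loop. For
small $\eps$, the variables $(t,e,\varrho)$ are coordinates on any given bounded
range. In these coordinates $q\to q_i(t)$ and $\cA t\to1$ smoothly, and
\[
\cA=(\cA t)\,\partial_t,\qquad
\partial_{v_1}=\frac{\partial_\varrho}{\sqrt\eps}-\frac{\gamma q}{\eps}\,\partial_e,
\qquad
(\cA t)\,d\pi_\eps=d\pi_1:=\frac{\omega}{2\pi}\,e^{-e}\,dt\,de\,\cN(d\varrho).
\]
Consequently, for smooth compactly supported $\varphi$,
\begin{equation}\label{eq:Sphi}
\cS\varphi=\delta_\eps q^2(\varphi_{ee}-\varphi_e)
+O\!\left(\gamma+\sqrt{\gamma\delta_\eps}\,|q|\right).
\end{equation}
Let $h_i(t,e,\varrho)$ be a weak-$*$ limit of $h$ in these coordinates. By
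\eqref{eq:test},
\[
\partial_th_i+\delta q_i(t)^2(\partial_e^2-\partial_e)h_i=0.
\]
This is a backward heat equation in the time $\int q_i^2\,dt$, whose total length
$J_i$ is finite. So $h_i$ has weak limits $h_i^\pm$ as $t\to\pm\infty$, and
\begin{equation}\label{eq:loop}
h_i^-=K_ih_i^+,\qquad K_i\varphi(e)=\E\,\varphi(e+X_i),
\end{equation}
where $X_i$ is Gaussian with mean $-\delta J_i$ and variance $2\delta J_i$.

Since $|\nabla H|$ is bounded below for $t\in[0,1]$, estimate \eqref{eq:hardy}
and Proposition~\ref{prop:well}(i) give
$\int_{\{0\le t\le1\}}(h_i-c_i)^2\,d\pi_1<\infty$. The heat evolution contracts
$L^2(e^{-e}de)$. After averaging over $\varrho$, we obtain
\begin{equation}\label{eq:L2}
h_i^--c_i\in L^2(\R,e^{-e}de).
\end{equation}
Below, $h_i^\pm(e)$ denotes this average.

\emph{Step 2: matching at the saddle.} Let $F(e,\varrho)$ be smooth and compactly
supported. Let $\zeta\in C_c^\infty(-\eta,\eta)$ equal $1$ near $0$. The function
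$U_\rho$ has a non-degenerate maximum at a point $q_\rho=O(\gamma\rho)$, with
value $O(\gamma^2\rho^2)$. By the Morse lemma, the set
$\mathsf N_\eta=\{|q|<\eta,\ |e|+|\varrho|\le C\}$ satisfies
\begin{equation}\label{eq:neck}
\pi_\eps(\mathsf N_\eta)\le Cl,\qquad
\int_{\mathsf N_\eta}q^2\,d\pi_\eps\le C\eta^2+o(1).
\end{equation}
Formula \eqref{eq:Sphi} also holds for $F$ on $\mathsf N_\eta$, and
$\gamma l\to0$. Hence $\int|\zeta\,\cS F|\,d\pi_\eps\le C\eta^2+o(1)$.

If $F$ is supported in $\{e>0\}$, then $v_0\ne0$ on the support of $\zeta F$ for
small $\eps$. So $\zeta F\one_{\{\pm v_0>0\}}$ are smooth test functions. If $F$
is supported in $\{e<0\}$, the same is true of $\zeta F\one_{\{\pm q>0\}}$. In
each case $\cA$ acts only on $\zeta$, whose derivative is supported on the
loops. Insert these functions in \eqref{eq:test}, and let $\eps\to0$ and then
$\eta\to0$. We obtain
\begin{equation}\label{eq:match}
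h_i^+=h_i^-\ \text{ on }\{e<0\},\qquad
h_m^+=h_s^-\ \text{ and }\ h_s^+=h_m^-\ \text{ on }\{e>0\}.
\end{equation}
In the same way, the test function $\Psi\zeta F$ identifies the integral in
\eqref{eq:current}, weighted by $F$, with the difference between the two ends of
the $m$-loop. Letting $F\uparrow1$ and using \eqref{eq:match} gives
\begin{equation}\label{eq:fluxD}
\cF\to\frac\omega{2\pi}\int_0^\infty D(e)e^{-e}\,de,\qquad
D:=(h_m^--h_s^-)\one_{\{e>0\}}.
\end{equation}

\emph{Step 3: the case $\delta>0$.} We use the Wiener--Hopf method, as in
\cite{MM}. By \eqref{eq:loop} and \eqref{eq:match},
\[
(1-K_m)(h_m^--c_m)=-K_mD,\qquad (1-K_s)h_s^-=K_sD.
\]
Identify $L^2(e^{-e}de)$ with $L^2(\R)$ by multiplying by $e^{-e/2}$. Then $K_i$
has Fourier symbol $\widehat K_i(\xi)=e^{-\delta J_i(\xi^2+1/4)}$, which is
bounded away from $1$. By \eqref{eq:L2} we can invert $1-K_i$ and subtract the
two equations. On $\{e>0\}$ the result is $\mathsf T_{\mathcal G}D=c_m\varphi_0$.
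Here $\varphi_0=e^{-e/2}\one_{\{e>0\}}$, and $\mathsf T_{\mathcal G}$ is the
Wiener--Hopf operator on $L^2(0,\infty)$ with symbol
\[
\mathcal G=1+\frac{\widehat K_m}{1-\widehat K_m}+\frac{\widehat K_s}{1-\widehat K_s}
=\frac{1-\widehat K_m\widehat K_s}{(1-\widehat K_m)(1-\widehat K_s)}>1.
\]
Write $\mathcal G=|O|^2$, with $O$ outer in the upper half-plane. Both $O$ and
$1/O$ are bounded, and $\mathsf T_{\mathcal G}=\mathsf T_O^*\mathsf T_O$. The
Fourier transform of the unit vector $\varphi_0$ is proportional to the
reproducing kernel of the Hardy space at $\mathrm i/2$. Thus
$\mathsf T_O^*\varphi_0=\overline{O(\mathrm i/2)}\,\varphi_0$, and
\[
\int_0^\infty De^{-e}\,de
=c_m\langle\mathsf T_{\mathcal G}^{-1}\varphi_0,\varphi_0\rangle
=\frac{c_m}{|O(\mathrm i/2)|^2}
=c_m\exp\!\left(-\frac1{2\pi}\int_\R\frac{\log\mathcal G(\xi)}{\xi^2+1/4}\,d\xi\right).
\]
The last factor is the limit of \eqref{eq:MM}, so \eqref{eq:fluxD} gives
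\eqref{eq:goal}.

\emph{Step 4: the case $\delta=0$.} Now $h_i$ does not depend on $t$, and we need
the next order. Set
\[
j_\eps=\frac\eps\gamma\,\partial_{v_1}h
=\frac{\sqrt\eps}\gamma\,\partial_\varrho h-q\,\partial_eh.
\]
Then $\int j_\eps^2\,d\pi_\eps=\cD(h)/\delta_\eps\le C$. Hence on loop $i$ the
function $j_\eps$ has a local weak limit $j_i\in L^2(\pi_1)$. For a test function
$\varphi(t,e,\varrho)$, identity \eqref{eq:test} gives
\[
\frac{\sqrt\eps}{\gamma}\left|\int h\,\partial_t\varphi\,d\pi_1\right|
=\frac{\sqrt\eps}{\gamma}\,|\cD(h,\varphi)|
\le C\frac{\sqrt\eps}{\gamma}\sqrt{\delta_\eps(\gamma+\delta_\eps)}
=C\sqrt{\gamma(\gamma+\delta_\eps)}\to0.
\]
So the distribution $j_i+q_i(t)\,\partial_eh_i$ does not depend on $t$. Tested in
$(e,\varrho)$, it belongs to $L^2(\R,dt)$, and therefore it vanishes. Thus
$j_i=-q_i\,\partial_eh_i$. In particular, the average $\bar h_i(e)$ of $h_i$ over
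$\varrho$ is locally in $H^1$. By \eqref{eq:match}, $\bar h_m(0)=\bar h_s(0)$.

Take $F(e)$ with $F'\in C_c^\infty(-\infty,0)$, $F(-\infty)=1$, and $F(0)=0$. Let
$\Psi_1$ be defined like $\Psi$, with transition region $|q|\le\eta_1\sqrt\eps$.
If $\eta_1$ is small, then $F(e)\ne0$ in this region forces
$|\varrho|\ge c/\gamma$. For $f=\Psi_1FG$ we thus have
$\int|\cA f|\,d\pi_\eps\le Ce^{-c/\gamma^2}=o(\delta_\eps)$. Therefore
\[
\frac{\cF}{\delta_\eps}=\frac{\cD(h,f)}{\delta_\eps}+o(1)
=-\int j_\eps\,q\,\Psi_1GF'(e)\,d\pi_\eps+o(1)
\to\frac{\omega}{2\pi}\,J_m\int\bar h_m'F'e^{-e}\,de.
\]
In the last limit, the neighborhood of the saddle and the region of large
$|\varrho|$ are controlled by the Cauchy--Schwarz inequality, \eqref{eq:neck},
and the Gaussian weight in $\varrho$. The test function $(1-(1-\Psi_1)F)G$ gives
the same formula for the $s$-loop, with the opposite sign.

Let $\beta=\lim2\pi\cF/(\omega\delta_\eps)$. Since $F'$ is arbitrary subject to
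$\int F'=-1$, we get $J_i\bar h_i'=\varsigma_i\beta e^{e}$ for $e<0$. By
\eqref{eq:L2}, $\bar h_i(-\infty)=c_i$. Equating the two values at $e=0$ gives
$c_m=\beta(J_m^{-1}+J_s^{-1})$. This is \eqref{eq:goal}, because
$\kappa_\eps\sim\delta_\eps/(J_m^{-1}+J_s^{-1})$.
\end{proof}

\subsection{Higher Orders and the Moving Separatrix}

Let $n\ge4$. In view of Proposition~\ref{prop:above}, we may assume
$\gamma\le\eps^{1/(2n)}$. Put $\rho=v_1+\gamma q$ and $w=(\rho,v_2,\dots,v_k)$.
Let $N'$ be $N$ with its first row and column removed. Then
\begin{equation}\label{eq:bath}
w(t)=e^{\gamma tN'}w(0)
+\sqrt{2\gamma\eps}\int_0^te^{\gamma(t-r)N'}e_k\,dB_r
+\gamma^2\int_0^te^{\gamma(t-r)N'}e_2\,q(r)\,dr.
\end{equation}
On times much shorter than $1/\gamma$, the variable $v_2$ therefore records
$\gamma^2\int q\,dt$. This is comparable with the thermal scale $\sqrt\eps$
exactly when $\gamma^4\asymp\eps$.

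For $d=1$, recall $U_\rho$ from \eqref{eq:frozen} and its maximum point
$q_\rho=O(\gamma\rho)$. On $\{H\le3\eta_0\}$ define $\tilde q=q-q_\rho$ and
$\tilde E=v_0^2/2+U_\rho(q)-U_\rho(q_\rho)$. Since $\dot\rho=\gamma v_2$,
\begin{equation}\label{eq:sep}
\frac{d\tilde E}{dt}=-\gamma^2\tilde q\,v_2,\qquad
H=\tilde E+U_\rho(q_\rho)+\frac{|w|^2}2,\qquad
0\le U_\rho(q_\rho)\le C\gamma^2\rho^2.
\end{equation}

\begin{lemma}[Trapping]\label{lem:trap}
Assume that the wells are pointed and that $\gamma\ge\sqrt\eps\,l^2$. For all
$K,\eta>0$ there is $K_0$ such that the following holds for every $K'\ge1$.
Consider points $z$ with $H(z)\le K\eps$ and $|w|\le K'\sqrt\eps$ that satisfy
one of the conditions
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\theta\in\Omega_i$ and $\nu_i\cdot v_2\ge K_0\sqrt\eps$;
\item $d=1$, $\nu_iq>0$, $\nu_iv_2\ge\sqrt\eps/K'$, and
$\tilde E\le-\gamma^2\sqrt\eps/K'$.
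\end{enumerate}
Then $|h(z)-c_i|\le\eta+o(1)$, uniformly over such $z$.
\end{lemma}

\begin{proof}
Let $t_1=c_0/\gamma$, with $c_0\le1$ small. The martingale part $M$ of $H(Z_t)$
has bracket $2\gamma\eps\int|v_k|^2dt$. Apply the maximal inequality to
$\exp(M/(2\eps)-\langle M\rangle/(8\eps^2))$. With probability at least
$1-\eta/2$,
\begin{equation}\label{eq:diss}
H(Z_t)\le K_1\eps-\frac\gamma2\int_0^t|v_k|^2\,dr\qquad(t\le t_1),
\end{equation}
where $K_1=K+d+2\log(2/\eta)$; we may assume $\eta<1$. Take
$K_0=2\sqrt{2(K_1+1)}$. If $c_0$ is small, then with probability at least
$1-\eta/2$ the sum of the first two terms in \eqref{eq:bath} stays within
$\sqrt\eps/(2K')$ of $w(0)$ up to time $t_1$. We work on both events.

Put $A(t)=\gamma^2\eps^{-1/2}\int_0^t\nu_i\cdot q\,dr$. As long as
$\nu_i\cdot q\ge c|q|$, formula \eqref{eq:bath} gives
\begin{equation}\label{eq:mono}
\nu_i\cdot v_2(t)\ge\tfrac12\,\nu_i\cdot v_2(0)+\tfrac12\sqrt\eps\,A(t),\qquad
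|w(t)|\le C\sqrt\eps\,(1+A(t)).
\end{equation}

\emph{Step 1: no recrossing.} We claim that up to time $t_1$ the position stays
on side $i$, with $\nu_i\cdot q\ge c|q|$ and $|q|\ge\gamma\sqrt\eps\,l^2$. If
$|v_2|\ge K_0\sqrt\eps/2$, then \eqref{eq:diss} gives $U\le-\eps$, and hence
$|q|\ge c\sqrt\eps$. By \eqref{eq:mono} and continuity, this proves the claim in
case (a).

In case (b), the same argument applies once $A\ge l$. Before that time,
\eqref{eq:mono} gives $q_\rho=O(\gamma\sqrt\eps\,l)$. Also $\tilde qv_2>0$, so
$\tilde E$ decreases by \eqref{eq:sep}. This keeps
$|\tilde q|\ge c\gamma\eps^{1/4}$, and the claim follows by continuity.

\emph{Step 2: $A(t_1/2)\ge cl$.} Suppose that $A(t_1/2)\le l$. Then
$\gamma|v_1|=o(|q|)$ on $[0,t_1/2]$, by \eqref{eq:mono} and Step~1. While $|q|$ is
smaller than a small constant, $x=\varsigma_iq_1$ therefore satisfies
$\ddot x\ge\omega^2x/2$ and $x\ge\eps^2$. This can last for a time at most $Cl$.
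The speed is bounded, so $\int_0^{t_1/2}|q|\,dt\ge ct_1/l$. Hence
$A(t_1/2)\ge c\gamma/(\sqrt\eps\,l)\ge cl$.

\emph{Step 3: dissipation.} For $0\le x\le c_0$ we have
$(-1)^k(e^{xN'})_{k2}\ge x^{k-2}/(2(k-2)!)$. By \eqref{eq:bath} and Step~2,
$|v_k|\ge c\sqrt\eps\,l$ on $[3t_1/4,t_1]$. Then \eqref{eq:diss} gives
$H(Z_{t_1})\le-c\eps l^2$, with $Z_{t_1}\in W_i$. On our events $\tau\le t_1$ is
possible only for $i=s$, and then $h(Z_\tau)=0=c_s$. We conclude by
\eqref{eq:mart} and Proposition~\ref{prop:well}(iii).
\end{proof}

\begin{proposition}\label{prop:quarter}
If the wells are pointed and $\gamma^4/\eps\to\infty$, then \eqref{eq:goal} holds
with $\kappa_\eps=1$.
\end{proposition}

\begin{proof}
Start from a fixed $Y$ with $\varsigma_ia(Y)>0$. Apply Lemma~\ref{lem:leave} with
$e^{\omega t_\eps}=R/\gamma^2$, where $R$ is a large constant. With probability
tending to one, $\theta(t_\eps)\in\Omega_i$. By \eqref{eq:bath},
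\[
\frac{v_2(t_\eps)}{\sqrt\eps}\to V_2+\frac{R\,a(Y)}{\omega}\,e_\sigma
\]
in probability, and the other components of $w/\sqrt\eps$ have finite limits. As
in \eqref{eq:diss}, $H(Z_{t_\eps})\le K\eps$ with probability at least $1-\eta$,
where $K$ does not depend on $R$. Since $\varsigma_i\nu_i\cdot e_\sigma>0$,
condition (a) of Lemma~\ref{lem:trap} holds for large $R$. By \eqref{eq:mart},
and because $\eta$ is arbitrary, $h(z_\sigma+\sqrt\eps Y)\to c_i$. Now apply
\eqref{eq:tst}.
\end{proof}

\begin{proposition}\label{prop:erf}
Let $d=1$, and suppose that $b_\eps:=I_*\gamma^2/\sqrt\eps\to b\in[0,\infty)$.
Then $\cF\le Cb_\eps$, with $C$ independent of $\alpha$. If also
$\gamma\ge\sqrt\eps\,l^2$, then \eqref{eq:goal} holds with $\kappa_\eps$ given by
\eqref{eq:erf}.
\end{proposition}

\begin{proof}
Choose $j\in\{m,s\}$ with $I_j=I_*$, and let $j'$ be the other well.

\emph{Step 1: the flux through the separatrix.} Let $F$ be smooth, with $F=1$ on
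$(-\infty,-2]$ and $F=0$ on $[-1,\infty)$. For small $\eps'>0$, the function
$f_j=F(\tilde E/\eps')\one_{\{\varsigma_j\tilde q>0\}}$ is smooth, because
$\tilde q=0$ implies $\tilde E\ge0$. It does not depend on $v_k$. In
\eqref{eq:test} take $f=f_mG$ if $j=m$, and $f=(1-f_s)G$ if $j=s$. Let
$\eps'\downarrow0$ at fixed $\eps$. By \eqref{eq:sep}, up to an exponentially
small error,
\begin{equation}\label{eq:sepflux}
\cF=\frac{\omega}{2\pi}\,\frac{\gamma^2}{\sqrt\eps}
\iint h\cdot\left(-\frac{v_2}{\sqrt\eps}\right)|\tilde q|\,
G\,e^{-U_\rho(q_\rho)/\eps}\,dt\,\cN(d\hat w).
\end{equation}
Here $\hat w=w/\sqrt\eps$, and $t$ is the time along the homoclinic loop of
$U_\rho$ on side $j$. These loops converge to $q_j$ and have uniform exponential
tails. This gives $\cF\le Cb_\eps$.

\emph{Step 2: the limit of $h$ on the separatrix.} Fix $(t,\hat w)$ and start the
process at the corresponding point. Set
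\[
p=\varsigma_j\hat w_2,\qquad
\vartheta=\frac1{I_j}\int_t^\infty|q_j|\,dr\in(0,1),\qquad
x(r)=\frac{\varsigma_j}{I_j}\int_0^r\tilde q\,dr'.
\]
Consider a time interval of length $O(l)$ on which $x$ has bounded total
variation. By \eqref{eq:bath} and then \eqref{eq:sep}, $w=O(\sqrt\eps)$ and
\begin{equation}\label{eq:capture}
\frac{\varsigma_jv_2}{\sqrt\eps}=p+bx+o(1),\qquad
\frac{\tilde E}{b_\eps\eps}=-x\left(p+\frac{bx}2\right)+o(1),
\end{equation}
uniformly on the interval, in probability. On bounded time intervals $(q,v_0)$
follows the Hamiltonian flow, so $x$ increases towards $\vartheta$ along the rest
of the current loop.

Suppose that $p+b\vartheta/2>0$. At a large fixed time, \eqref{eq:capture} shows
that condition (b) of Lemma~\ref{lem:trap} holds with $i=j$. Hence $h\to c_j$.

Suppose that $p+b\vartheta/2<0$. The process then enters a small neighborhood
$\{|q|<\eta\}$ of the saddle with $\tilde E\ge cb_\eps\eps$. As long as this bound
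persists there,
\[
|v_0|\ge c\left(\gamma\eps^{1/4}+|\tilde q|\right),\qquad
\frac{d\tilde q}{dt}=v_0+O(\gamma^2\sqrt\eps)=(1+o(1))\,v_0.
\]
So the neighborhood is crossed in time $O(l)$, and $x$ has variation $O(\eta)$ in
it. By \eqref{eq:capture}, the bound on $\tilde E$ does persist if $\eta$ is
small. The process next follows the loop $j'$, along which $x$ decreases by an
amount arbitrarily close to $I_{j'}/I_j\ge1>\vartheta$. Late in that loop we thus
have $x\le-c$. Since $p<0$, \eqref{eq:capture} gives condition (b) with $i=j'$.
Hence $h\to c_{j'}$.

\emph{Step 3: integration.} In \eqref{eq:sepflux}, $|q_j|\,dt=I_*\,d\vartheta$ and
$p$ is standard Gaussian. For either value of $j$, dominated convergence gives
\[
\frac{\cF}{b_\eps}\to c_m\,\frac\omega{2\pi}
\int_0^1\int_{b\vartheta/2}^\infty p\,\cN(dp)\,d\vartheta
=c_m\,\frac\omega{2\pi}\int_0^1\Phi'(b\vartheta/2)\,d\vartheta.
\]
Since $b_\eps\int_0^1\Phi'(b_\eps\vartheta/2)\,d\vartheta=\erf(b_\eps/\sqrt8)$ and
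$\mu\to\omega$, this is \eqref{eq:goal}.
\end{proof}

\section{Well Estimates and Proof of the Main Theorems}\label{sec:well}

\subsection{Hardy Inequality and Intrawell Flatness}

\begin{proof}[Proof of Proposition~\ref{prop:well}]
Take $g$ from Lemma~\ref{lem:energy}, with $K\supset\{H\le3\eta_0\}$. Choose
$s_0$ there smaller than the distance from the targets to
$W_m\cup\{H\ge-\eta_0\}$. That lemma gives $\cD(h)\le\cI$ and (i). By
Lemma~\ref{lem:linear}, $\cI\le C\kappa_\eps/\gamma_+$. Hence
\begin{equation}\label{eq:grad}
\int_K\left(\eps|\nabla g|^2+(h-g)^2\right)d\pi_\eps
\le C\left(1+\kappa_\eps\gamma^{3-2n}\right).
\end{equation}
For a compactly supported Lipschitz function $f$, expanding
$\int|\nabla(fe^{-H/(2\eps)})|^2dz\ge0$ yields
\[
\int\left(\frac{|\nabla H|^2}{4\eps}-\frac{\Delta H}2\right)f^2\,d\pi_\eps
\le\eps\int|\nabla f|^2\,d\pi_\eps.
\]
Fix $R$ large. On $\{H\le2\eta_0\}$, the weight on the left is at least
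$1+|\nabla H|^2/(8\eps)$ outside the balls of radius $R\sqrt\eps$ around
$x_m,x_s,z_\sigma$. Inside them it is bounded.

Let $c_{i,\eps}$ be the average of $g$ over $B(x_i,R\sqrt\eps)$, and take
$f=(g-\bar g)G$. The ball at the saddle contributes $O(1)$, since it has bounded
measure. The other two balls contribute at most
$C\eps\int_K|\nabla g|^2d\pi_\eps$, by the Poincar\'e inequality. Also
$\eps\int G^2|\nabla\Psi|^2d\pi_\eps\le C$. With \eqref{eq:grad}, this proves
\eqref{eq:hardy}.

The right-hand side of \eqref{eq:hardy} is subexponential. The ball in $S_\eps$,
on which $h=0$, has exponentially large measure. So $c_{s,\eps}\to0$. Likewise,
$\int_{\supp\chi}(g-c_{m,\eps})^2dz$ is exponentially small. Since $g$ has a
subexponential Lipschitz constant, $g-c_{m,\eps}\to0$ uniformly on $\supp\chi$.
This gives (ii).

If $\eps\le\gamma\le1$, the Lipschitz constant and the right-hand side of
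\eqref{eq:hardy} are bounded by powers of $1/\eps$. On $\{H\le-\eps l^{3/2}/2\}$,
the density of $\pi_\eps$ exceeds every such power. So $g-c_{i,\eps}\to0$
uniformly on the set in (iii). For $i=m$, Lemma~\ref{lem:energy} gives $h-g\to0$
there. For $i=s$, it gives $0\le h\le g+o(1)$. This proves (iii).
\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:three}, and~\ref{thm:four}]
Let $\kappa_\eps$ be the claimed coefficient and fix $\alpha>0$. Every sequence
$\eps\to0$ has a subsequence to which one of Propositions~\ref{prop:above},
\ref{prop:three}, \ref{prop:quarter}, and~\ref{prop:erf} applies. Here we use that
\eqref{eq:MM} and \eqref{eq:erf} tend to $1$ above their thresholds.

\emph{Step 1 (Laplace transform).} Comparing \eqref{eq:flux1} with
\eqref{eq:goal} gives $c_m=\alpha/(1+\alpha)$. By
Proposition~\ref{prop:well}(ii), uniformly for $z\in\supp\chi$,
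\[
\E_z\exp\left(-\alpha\kappa_\eps\tau_\chi/\cT_\eps\right)\to\frac1{1+\alpha}.
\]
So $\kappa_\eps\tau_\chi/\cT_\eps$ is asymptotically standard exponential.

\emph{Step 2 (uniform integrability).} Take $\alpha=1$ and apply the strong
Markov property at the hitting time of $\supp\chi$. For small $\eps$, the
transform is at least $1/3$ for every $z\in\R^{nd}$. Thus
$\Pbb_z(\kappa_\eps\tau_\chi\le2\cT_\eps)\ge1/3-e^{-2}>0$ for all $z$. Iterating
gives uniform exponential tails, so
$\E_{x_m}[\tau_\chi]\sim\cT_\eps/\kappa_\eps$.

\emph{Step 3 (remaining time).} Proposition~\ref{prop:away} allows us to replace
$\tau_\chi$ by $\tau$, in mean and in distribution.

It remains to prove Theorem~\ref{thm:four}(c). Take
$\kappa_\eps=\min\{1,\gamma^2/\sqrt\eps\}$. Proposition~\ref{prop:erf} and
\eqref{eq:flux1} give $\alpha(1-c_m)\le C$, with $C$ independent of $\alpha$. For
$\alpha=2C$ we get $\lambda\E_{x_m}[\tau]\ge h(x_m)\ge1/2-o(1)$.
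\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Sufficiency follows from Theorems~\ref{thm:main} and~\ref{thm:four}(a), since the
product potentials have pointed wells. Suppose that $d=1$ and that the condition
fails. Along a subsequence, $\gamma^3/\eps$, respectively $\gamma^4/\eps$, has a
finite limit. For $n=3$, the coefficient \eqref{eq:MM} then has a limit smaller
than $1$. For $n\ge4$, use Theorem~\ref{thm:four}(b) if the limit is positive,
and Theorem~\ref{thm:four}(c) if it is zero.

For a product potential, the first coordinates solve the one-dimensional system
and $\cT_\eps$ is unchanged. The time $\tau$ is at least their hitting time of the
projection of $S_\eps$, which is an admissible target.
\end{proof}

\section{Conclusion}\label{sec:conclude}\label{sec:conclusion}

The Eyring--Kramers law for the third-order Langevin diffusion remains valid for
$\gamma\gg\eps^{1/3}$, and this threshold cannot be lowered. In one dimension the
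threshold moves to $\eps^{1/4}$ at order four and stays there for all higher
orders. Any vanishing friction above the threshold attains the rate
$\mu=\omega$.

Three cases are not settled here. We do not treat frictions that are
exponentially small or large in $1/\eps$. For $n\ge4$, $d=1$, and
$\gamma<\sqrt\eps\log^2(1/\eps)$, we prove that the law fails but do not find the
prefactor. For $d\ge2$, we do not determine the threshold of each individual
potential, nor whether pointedness can be dropped from
Theorem~\ref{thm:four}(a).

\appendix

\section{Short-Time and Energy Estimates}

Let $K\subset\R^{nd}$ be a closed ball. Replace $\nabla U$ in \eqref{eq:sde} by a
smooth compactly supported field $F$ that agrees with it within distance $2$ of
the projection of $K$. Let $\tilde P_t$ be the resulting semigroup, and $P_t$ the
original one. For $T_0\in(0,1]$, set
\[
T=T_0/\gamma_+,\qquad a_\gamma=\min\{\gamma^{2n-3},\gamma^{-2}\}.
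\]

\begin{lemma}[Reverse Poincar\'e inequality]\label{lem:short}
There are $C,N_0$ such that, for bounded Borel $f$, the function $\tilde P_Tf$ is
Lipschitz on $K$ and satisfies almost everywhere on $K$
\begin{equation}\label{eq:RP}
a_\gamma\eps\,|\nabla\tilde P_Tf|^2
\le CT_0^{-N_0}\left(\tilde P_Tf^2-(\tilde P_Tf)^2\right).
\end{equation}
Moreover, for $z\in K$ and $CT_0\le r\le1$,
\begin{equation}\label{eq:exit}
\Pbb_z\Big(\sup_{t\le T}|Z_t-z|\ge r\Big)\le Ce^{-r^2/(C\eps T_0)}.
\end{equation}
\end{lemma}

\begin{proof}
In the time variable $\gamma_+t$, the drift is bounded near $K$ and the noise has
variance at most $2\eps$ per unit time. This gives \eqref{eq:exit}. It also shows
that all moments of the modified process are bounded on $[0,T]$.

Let $M_t=DF(\theta_t)$ along the modified process. We steer the linearized
equation from a unit vector $\xi(0)$ to $\xi(T)=0$ by a control $u$ in the last
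component. Choose the position component $\xi_\theta$ and define the others by
\[
\xi_0=\dot\xi_\theta,\qquad
\xi_1=\frac{\dot\xi_0+M\xi_\theta}{\gamma},\qquad
\xi_{j+1}=\frac{\dot\xi_j}{\gamma}+\xi_{j-1},\qquad
u=\dot\xi_k+\gamma(\xi_{k-1}+\xi_k).
\]
These formulas involve at most $k$ time derivatives of $M$. In the time variable
$\gamma_+t$, those derivatives are bounded by polynomials in $|v|$.

Take $\xi_\theta(t)=\zeta(t/T)\,\mathsf p(\gamma_+t)$, where $\zeta$ is a smooth
cutoff equal to $1$ near $0$ and to $0$ near $1$, and $\mathsf p$ is a polynomial
of degree at most $n-1$. The initial condition is a triangular system for the
coefficients of $\mathsf p$, and its solution is bounded. Up to a polynomial in
$|v|$ and $1/T_0$, we get $|u|\le C\gamma^{-k}$ for $\gamma\le1$ and
$|u|\le C\gamma^2$ for $\gamma\ge1$. In both cases,
\[
\E\int_0^T|u|^2\,dt\le CT_0^{-N_0}\gamma/a_\gamma.
\]
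The control is adapted. Since $\xi(T)=0$, the derivative of the endpoint
$\tilde Z_T$ in the initial direction $\xi(0)$ cancels its derivative under the
shift $\int u\,dt/\sqrt{2\gamma\eps}$ of $B$. Gaussian integration by parts gives,
for $f\in C_b^1$,
\[
\xi(0)\cdot\nabla\tilde P_Tf(z)
=-\frac1{\sqrt{2\gamma\eps}}\,\E_z\left[f(\tilde Z_T)\int_0^Tu\cdot dB\right].
\]
Integrated along segments, this formula extends to bounded Borel $f$ by a
monotone class argument. The stochastic integral is centered, so the
Cauchy--Schwarz inequality gives \eqref{eq:RP}.
\end{proof}

In the next lemma, $h$ and $\cI$ are defined by \eqref{eq:h} for an arbitrary
$\lambda>0$ and an arbitrary $\chi\in C_c^\infty$ with values in $[0,1]$.

\begin{lemma}[Energy estimate]\label{lem:energy}
Off $\overline{S_\eps}$, the function $h$ is smooth, solves
$-\cL h=\lambda\chi(1-h)$, and satisfies $\cD(h)\le\cI$. Given $K$ and $M,s_0>0$,
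there is $T_0$ such that $g=\tilde P_Th$ satisfies, for small $\eps$,
\begin{equation}\label{eq:energy}
\int_K\left(a_\gamma\eps|\nabla g|^2+(g-h)^2\right)d\pi_\eps
\le C\cI/\gamma_++e^{-M/\eps}.
\end{equation}
On $K$ one has $|\nabla g|\le C(a_\gamma\eps)^{-1/2}$ and
$h\le g+\lambda+e^{-M/\eps}$. At points of $K$ at distance at least $s_0$ from
$S_\eps$, one has $|h-g|\le\lambda+e^{-M/\eps}$.
\end{lemma}

\begin{proof}
The Markov property gives
\[
h\le P_th+\lambda\int_0^tP_r\chi\,dr,\qquad
|h-P_th|(z)\le\lambda t+\Pbb_z(\tau\le t).
\]
The original and modified processes agree until they have moved by a unit
distance. So the pointwise bounds follow from Lemma~\ref{lem:short}, for $T_0$
small. Letting $T_0\downarrow0$ at fixed $\eps$ shows that $h$ is continuous off
$\overline{S_\eps}$. There it solves the equation in the sense of distributions,
by the Markov property, and it is smooth by H\"ormander's theorem \cite{Hor}.

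Since $0\le h\le1$ and $\pi_\eps$ is invariant,
\begin{equation}\label{eq:incr}
\int\E_z\left(h(Z_t)-h(z)\right)^2\pi_\eps(dz)
=2\int h\,(h-P_th)\,d\pi_\eps\le2t\cI.
\end{equation}
Dividing by $2t$ and applying Fatou's lemma gives $\cD(h)\le\cI$. For the
modified process,
\[
\E_z\left(h(\tilde Z_T)-h(z)\right)^2=(\tilde P_Th^2-g^2)(z)+(g-h)^2(z).
\]
By \eqref{eq:exit}, this differs from the integrand in \eqref{eq:incr} at $t=T$
by at most $Ce^{-1/(C\eps T_0)}$. Also $\pi_\eps(K)\le e^{C/\eps}$. Integrate over
$K$, use \eqref{eq:RP}, and choose $T_0$ small to obtain \eqref{eq:energy}.
\end{proof}

\section{Occupation Estimates}\label{app:occ}

Let $\Delta=U(\sigma)-U(m)$. Let $\Delta(z_0)$ be the infimum of $\max H-H(z_0)$
over paths from $z_0$ to $x_s$. Every component of an open sublevel set of $H$
contains $x_m$ or $x_s$. Hence $\Delta(z_0)=-H(z_0)$ on $W_m$, and $\Delta(z_0)=0$
elsewhere. In particular, $\Delta(x_m)=\Delta$, and $\Delta(z_0)<\Delta$ for
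$z_0\ne x_m$.

\begin{lemma}[Occupation of a small ball]\label{lem:ball}
For every $z_0$ and $\eta>0$ there is a ball $B_0$ centered at $z_0$ such that,
for small $\eps$,
\[
\sup_z\E_z\int_0^\tau\one_{B_0}(Z_t)\,dt\le e^{(\Delta(z_0)+5\eta)/\eps}.
\]
\end{lemma}

\begin{proof}
Choose a connected finite union $\mathsf O$ of open balls that contains $z_0$ and
$x_s$, and on which $H\le H(z_0)+\Delta(z_0)+\eta$. Take $\chi$ equal to $1$ on
$B_0$ and supported in a closed ball in $\mathsf O$ on which $H\ge H(z_0)-\eta$.
Put $\lambda=e^{-(\Delta(z_0)+4\eta)/\eps}$. By \eqref{eq:energy} with $M$ large,
\[
\int_{\mathsf O}\left(|\nabla g|^2+(g-h)^2\right)dz\le e^{-\eta/\eps}.
\]
Since $h=0$ on a ball of subexponential radius, the Poincar\'e inequality on
$\mathsf O$ gives $\int_{\mathsf O}g^2dz\le e^{-\eta/(2\eps)}$. The Lipschitz
constant of $g$ is subexponential, so $g\to0$ uniformly on $\supp\chi$. The same
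holds for $h\le g+o(1)$. By the strong Markov property, $\sup_zh\to0$. Thus
$\sup_z\Pbb_z(\lambda\tau_\chi>1)\le1/2$, and iteration gives
$\sup_z\E_z\tau_\chi\le2/\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:away}]
Put $R=\Delta+3$. Lemma~\ref{lem:ball} and a finite covering bound the expected
time spent in $\{H\le R,\ \chi<1\}$ by $e^{(\Delta-2\eta)/\eps}$, for some
$\eta>0$. Since $\cT_\eps=e^{(\Delta+o(1))/\eps}$, it remains to bound the time
$\tau_R$ spent in $\{H>R\}$ before $\tau$.

\emph{Step 1: an averaged bound.} Let $B_0\subset W_m$ be a small ball centered at
$x_m$. Apply Lemma~\ref{lem:ball} with the target $\Theta S_\eps$. It shows that
the time-reversed process, started anywhere, spends a mean time at most
$e^{(\Delta+1)/\eps}$ in $B_0$ before hitting $S_\eps$. By time reversal and
Assumption~\ref{ass:conf},
\[
\int_{B_0}\E_z[\tau_R]\,\pi_\eps(dz)
\le e^{(\Delta+1)/\eps}\,\pi_\eps(H>R)\le e^{-1/\eps}.
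\]
The same bound holds for Lebesgue measure, since $\pi_\eps$ has density at least
$1$ on $B_0$.

\emph{Step 2: a pointwise bound.} For $N_1>0$, the function
$\phi(z)=\E_z[\tau_R\wedge N_1]$ is bounded and harmonic in $B_0$. Fix
$\vartheta>0$. For $z\in B_0$, put $r=\dist(z,\partial B_0)/4$ and $T_0=cr^2$. By
\eqref{eq:exit}, on $B(z,r)$ the function $\phi$ differs from
$\tilde P_T(\phi\one_{B(z,2r)})$ by at most $Ce^{-c/\eps}\sup_{B(z,2r)}\phi$. By
\eqref{eq:RP}, for small $\eps$,
\[
|\phi(z)-\phi(z')|\le\vartheta\sup_{B(z,2r)}\phi
\qquad\text{whenever }|z-z'|\le c_\vartheta\,r^{N_0}\sqrt{a_\gamma\eps},
\]
where we may assume $N_0\ge1$. Averaging over $z'$ gives
\[
\phi(z)\le C_\vartheta\,r^{-ndN_0}(a_\gamma\eps)^{-nd/2}\int_{B_0}\phi
+\vartheta\sup_{B(z,2r)}\phi.
\]
Multiply by $\dist(z,\partial B_0)^{ndN_0}$ and take the supremum over $z$. With
$\vartheta=2^{-ndN_0-1}$, the last term is absorbed. Hence
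$\phi(x_m)\le C(a_\gamma\eps)^{-nd/2}\int_{B_0}\phi$. Letting $N_1\to\infty$ and
using Step~1 gives $\E_{x_m}[\tau_R]\to0$.
\end{proof}

\end{document}
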